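\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\numberwithin{equation}{section}

\newcommand{\from}{\colon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rot}{\operatorname{rot}}

\title{Separability of Products of Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

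\begin{document}

\begin{abstract}
Khelif proved that an element of a free group is a commutator provided that it is a commutator in every finite quotient. By work of Nikolov and Segal, the corresponding statement for products of $k$ commutators is false when $k$ is large. We determine the threshold: in a non-abelian free group, or in the fundamental group of a closed orientable surface of genus at least two, the set of products of $k \geq 1$ commutators is closed in the profinite topology if and only if $k=1$. The failure for $k \geq 2$ occurs in every group that has a non-trivial homogeneous quasimorphism, including all non-elementary hyperbolic groups and all finite volume hyperbolic $3$-manifold groups. We also find an equation $w(x,y,z)=c$ over a free group that is solvable in every finite quotient but not in the group itself, and prove that there is no such equation $w(x,y)=c$ with $w$ profinitely rigid.
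\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

In 1896, Frobenius showed how to recognize the commutators of a finite group from its character table \cite{Frobenius}. In 1962, Wicks showed how to recognize the commutators of a free group from their spelling \cite{Wicks}. Both criteria extend to products of several commutators, the second by work of Culler \cite{Culler}. It is natural to ask whether the first criterion, applied to all the finite quotients of a free group, recovers the second. This is a question about the profinite topology.

\begin{dfn}
Let $G$ be a group, and let $w = w(x_1, \ldots, x_r)$ be a word. We write $w(G)$ for the set of values of $w$ in $G$, and $[x,y] = xyx^{-1}y^{-1}$.
\begin{enumerate}[\:\:$(1)$]
\item A subset of $G$ is \emph{separable} if it contains every element whose image in each finite quotient lies in the image of the subset. In other words, it is closed in the profinite topology.
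\item For $c \in G$, the equation $w = c$ is \emph{locally solvable} if it has a solution in every finite quotient of $G$. Thus $w(G)$ is separable exactly when every locally solvable equation $w=c$ has a solution in $G$.
\item For $k \geq 1$, we write $C_k(G)$ for the set of products of $k$ commutators in $G$, that is, the set of values of $[x_1,y_1] \cdots [x_k,y_k]$. Note that $C_k(G) \subset C_{k+1}(G)$.
\end{enumerate}
\end{dfn}

Several classical equations over a free group $F$ are solvable whenever they are locally solvable. For the conjugacy equation, see Stebe \cite{Stebe}. For the equation $x^n = c$, see Thompson \cite{Thompson}. Khelif proved the same for the commutator equation, so $C_1(F)$ is separable \cite{Khelif}. Ghosh, Meiri, and Sarnak established the analogous statement for commutators in $\SL(2,\Z)$ \cite{GMS}.

There are also negative results. Answering a question of Comerford, Coulbois and Khelif found a non-quadratic equation over $F$ that is solvable in every finite quotient but not in $F$ \cite{CK}. Later, Nikolov and Segal used the classification of finite simple groups to bound the commutator width of a finite group in terms of its number of generators \cite{NS}. Since commutator width is infinite in a free group of rank two, their theorem gives a constant $k_0$ such that $C_k(F)$ is not separable for $k \geq k_0$. As far as we know, the range $2 \leq k < k_0$ between the theorems of Khelif and Nikolov--Segal has remained open. The purpose of this paper is to settle it.

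\subsection{Main results}
Recall that a function $\phi \from G \to \R$ is a \emph{homogeneous quasimorphism} if $\phi(g^n) = n \phi(g)$ for all $g \in G$ and $n \in \Z$, and the \emph{defect}
\[
D(\phi) = \sup_{g,h \in G} |\phi(gh) - \phi(g) - \phi(h)|
\]
is finite. We call $\phi$ \emph{non-trivial} if it is not a homomorphism.

\begin{thm}
\label{Theorem:General}
Let $G$ be a group with a non-trivial homogeneous quasimorphism. Then, for every $k \geq 2$, the set $C_k(G)$ is not separable. In fact, $C_k(G)$ does not contain the profinite closure of $C_2(G)$.
\end{thm}

The hypothesis holds for every acylindrically hyperbolic group \cite{BF, Osin}. Examples include non-elementary hyperbolic groups, fundamental groups of finite volume hyperbolic manifolds of dimension at least two, mapping class groups of closed surfaces of positive genus, and $\mathrm{Out}(F_n)$ for $n \geq 2$. In particular, the theorem of Ghosh, Meiri, and Sarnak does not extend to products of two commutators.

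Theorem~\ref{Theorem:General} can be read topologically. Let $M$ be a hyperbolic $3$-manifold of finite volume. A loop $\gamma$ represents an element of $C_k(\pi_1 M)$ exactly when it bounds a singular surface of genus $k$ in $M$. The theorem provides null-homologous loops $\gamma$ for which the least such genus is arbitrarily large. Nevertheless, every finite regular cover of $M$, when pulled back to $\gamma$, extends to a cover of a genus two surface with boundary $\gamma$, with the same deck group.

For free groups and surface groups, we obtain a complete answer.

\begin{thm}
\label{Theorem:Threshold}
Let $G$ be a finitely generated non-abelian free group, or the fundamental group of a closed orientable surface of genus at least two. Then $C_k(G)$ is separable if and only if $k = 1$.
\end{thm}

For instance, if $F$ is free on $a$ and $b$, then the quadratic equation
\[
[x_1,y_1][x_2,y_2] = [a,b]^4
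\]
is locally solvable but has no solution in $F$. The case $k=1$ of Theorem~\ref{Theorem:Threshold} is Khelif's theorem when $G$ is free. For surface groups, we deduce it from Khelif's theorem and a theorem of Sela.

Next, we ask how many unknowns are needed for such an example. This involves the following notion from Hanany, Meiri, and Puder \cite{HMP}.

\begin{dfn}
A word $w$ in the free group $F_2$ of rank two is \emph{profinitely rigid} if every element of $F_2$ in the $\Aut(\widehat{F_2})$--orbit of $w$ lies in the $\Aut(F_2)$--orbit of $w$.
\end{dfn}

The words $[x,y]$ and $x^2y^2$ are profinitely rigid, as are their powers \cite{HMP, Wilton}. Conjecturally, every word is profinitely rigid; see \cite{HMP, PP}.

\begin{thm}
\label{Theorem:Unknowns}
Let $F$ be a finitely generated free group.
\begin{enumerate}[\:\:$(1)$]
\item\label{Itm:Three} If $a, b$ are distinct members of a basis of $F$, then the equation $[x,y]z^7 = [a,b]^2$ is locally solvable but has no solution in $F$.
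\item\label{Itm:Two} If $w \in F_2$ is profinitely rigid, then $w(F)$ is separable. In particular, the set of products of two squares in $F$ is separable.
\end{enumerate}
\end{thm}

Thus three unknowns suffice, and this number is optimal if the conjecture holds in rank two. We do not prove part \eqref{Itm:Two} without the rigidity hypothesis, and we do not determine whether the set of products of three squares is separable.

Finally, in the presence of torsion, local solvability can be insufficient in genus one and genus zero as well. We write $g^G$ for the conjugacy class of $g$ in $G$.

\begin{thm}
\label{Theorem:Torsion}
\leavevmode
\begin{enumerate}[\:\:$(1)$]
\item\label{Itm:Fuchsian} In the cocompact Fuchsian group $\Gamma = \langle a, b \mid [a,b]^5 \rangle$, the set $C_1(\Gamma)$ is not separable.
\item\label{Itm:Modular} In $\Lambda = \PSL(2,\Z) = \langle s, t \mid s^2, t^3 \rangle$, the product of four conjugacy classes $s^\Lambda \, t^\Lambda \, s^\Lambda \, t^\Lambda$ is not separable.
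\end{enumerate}
\end{thm}

\subsection{Proof strategy}
Each negative result compares two ways of measuring the powers of an element $c$. In the infinite group, the cost of writing $c^n$ in a given form grows linearly with $n$. The necessary lower bounds come from quasimorphisms and from the theory of surfaces in free groups, and we collect them in Section~\ref{geometry}.

In a finite group $Q$, the number of solutions of an equation such as $[x,y]=c$ is a sum of character values. This number is a rational integer, so it is fixed by the Galois group of a cyclotomic field. Hence the cost of $c^\lambda$ equals the cost of $c$ whenever $\lambda$ is prime to $|Q|$. For commutators, this observation is due to Honda \cite{Honda}; see Lenstra \cite{Lenstra} for a proof without characters. We combine it with the fact that every even integer is a sum of two integers prime to $|Q|$. The two summands depend on $Q$, but their sum does not. Consequently, a fixed even power of a commutator is a product of two commutators in all finite quotients at once. Both ingredients are classical, and the argument does not use the classification of finite simple groups. It appears in Section~\ref{algebra}, together with a retraction lemma that reduces equations in two unknowns to free groups of rank two.

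We prove the main theorems in Section~\ref{main}.

\section{Quasimorphisms, genus, and translation numbers}
\label{geometry}

This section shows that certain equations have no solutions in infinite groups.

\subsection{Quasimorphisms and genus}
We start with a standard estimate; compare \cite[Chapter 2]{Calegari}.

\begin{lem}
\label{Lem:QuasiBound}
Let $\phi$ be a homogeneous quasimorphism on $G$. If $g \in C_k(G)$, then $|\phi(g)| \leq (2k-1) D(\phi)$.
\end{lem}

\begin{proof}
For $x,y \in G$ and $n \geq 1$, we have
\[
n \, |\phi(xyx^{-1}) - \phi(y)| = |\phi(xy^nx^{-1}) - \phi(y^n)| \leq 2D(\phi).
\]
Letting $n \to \infty$ shows that $\phi$ is constant on conjugacy classes. Writing $[x,y]$ as the product of $xyx^{-1}$ and $y^{-1}$, we get $|\phi([x,y])| \leq D(\phi)$. Multiplying $k$ commutators together introduces a further error of at most $(k-1)D(\phi)$.
\end{proof}

\begin{thm}[Bavard \cite{Bavard}; see {\cite[Lemma 2.24]{Calegari}}]
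\label{Thm:Bavard}
If $\phi$ is a homogeneous quasimorphism on $G$, then $D(\phi) = \sup_{x,y \in G} |\phi([x,y])|$.
\end{thm}

In a free group, there is a sharp bound on the genus of a power. For powers of $[a,b]$, it was first proved by Culler \cite{Culler}.

\begin{thm}[Duncan--Howie \cite{DH}]
\label{Thm:DuncanHowie}
Let $F$ be a free group, let $1 \neq z \in F$, and let $m, k \geq 1$. If $z^m \in C_k(F)$, then $m \leq 2k-1$.
\end{thm}

\begin{lem}
\label{Lem:NoSolution}
Let $a,b$ be non-commuting elements of a free group $F$. Then the equation $[x,y]z^7 = [a,b]^2$ has no solution in $F$.
\end{lem}

\begin{proof}
Suppose that $(x,y,z)$ is a solution. Then $z^7 = [y,x][a,b]^2 \in C_3(F)$. Since $7 > 5$, Theorem~\ref{Thm:DuncanHowie} forces $z = 1$. But then $[a,b]^2 \in C_1(F)$, contradicting the same theorem.
\end{proof}

\subsection{Groups with torsion}
Let $\widetilde G$ be the universal cover of $\PSL(2,\R)$. It acts on the universal cover $\R$ of the boundary circle of the hyperbolic plane. Let $\rot \from \widetilde G \to \R$ be the translation number, normalized so that a generator of the center has translation number $1$.

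\begin{thm}[Wood \cite{Wood}, Eisenbud--Hirsch--Neumann \cite{EHN}]
\label{Thm:Wood}
Every commutator $C \in \widetilde G$ satisfies $|\rot(C)| \leq 1$. Conversely, if $C \in \widetilde G$ projects to an elliptic element and $|\rot(C)| < 1$, then $C$ is a commutator in $\widetilde G$.
\end{thm}

\begin{lem}
\label{Lem:Fuchsian}
In $\Gamma = \langle a, b \mid [a,b]^5 \rangle$, the element $[a,b]^2$ is not a commutator.
\end{lem}

\begin{proof}
Let $C \in \widetilde G$ be a lift of a rotation of order five with $\rot(C) = 4/5$. Then $C^5$ is central. By Theorem~\ref{Thm:Wood}, there is a homomorphism $\rho$ from the free group $F$ on $a,b$ to $\widetilde G$ that sends $c = [a,b]$ to $C$.

Suppose that $c^2$ is a commutator in $\Gamma$. Then there are $x,y \in F$ such that $[x,y]$ equals $c^2$ times a product of conjugates of $c^{\pm 5}$. Since $C^5$ is central, we have $[\rho(x), \rho(y)] = C^{2+5m}$ for some $m \in \Z$. The translation number of this commutator has absolute value $\frac45 |2+5m| \geq \frac85$. This contradicts Theorem~\ref{Thm:Wood}.
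\end{proof}

For the modular group, we use the Rademacher function.

\begin{lem}
\label{Lem:Modular}
In $\Lambda = \langle s, t \mid s^2, t^3 \rangle$, we have $(st)^{14} \notin s^\Lambda \, t^\Lambda \, s^\Lambda \, t^\Lambda$.
\end{lem}

\begin{proof}
Each $g \in \Lambda$ has a unique normal form, in which the letter $s$ alternates with the letters $t^{\pm 1}$. Let $\psi(g)$ be the number of letters $t$ in this form minus the number of letters $t^{-1}$.

When two normal forms are multiplied, some pairs of mutually inverse letters cancel. After that, there is at most one replacement of $t^{\pm 1} t^{\pm 1}$ by $t^{\mp 1}$. Hence $|\psi(gh) - \psi(g) - \psi(h)| \leq 3$. A conjugate of $s$ has normal form $hsh^{-1}$, and a conjugate of $t$ has normal form $hth^{-1}$, for suitable words $h$. So $\psi = 0$ on $s^\Lambda$ and $\psi = 1$ on $t^\Lambda$. It follows that $\psi \leq 2 + 3 \cdot 3 = 11$ on $s^\Lambda t^\Lambda s^\Lambda t^\Lambda$, whereas $\psi((st)^{14}) = 14$.
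\end{proof}

\section{Algebraic preliminaries}
\label{algebra}

We now turn to finite and profinite groups. The first two statements are the published inputs for the case $k=1$ of Theorem~\ref{Theorem:Threshold}.

\begin{thm}[Khelif \cite{Khelif}]
\label{Thm:Khelif}
If $F$ is a finitely generated free group, then $C_1(F)$ is separable.
\end{thm}

\begin{thm}[Sela {\cite[Section 1]{Sela}}; see also Kharlampovich--Myasnikov \cite{KM}]
\label{Thm:Sela}
Let $F$ be a finitely generated non-abelian free group. For $g \geq 2$, let $u(\mathbf y) = [y_1,y_2] \cdots [y_{2g-1},y_{2g}]$ and $G = \langle \mathbf y \mid u(\mathbf y) \rangle$. Let $W(\mathbf x, \mathbf y)$ be a word. Suppose that for every $\mathbf b \in F^{2g}$ with $u(\mathbf b) = 1$, the equation $W(\mathbf x, \mathbf b) = 1$ has a solution in $F$. Then the equation $W(\mathbf x, \mathbf y) = 1$ has a solution $\mathbf x$ in the free product $G * F$.
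\end{thm}

Let $Q$ be a finite group, and let $\Irr(Q)$ be its set of irreducible complex characters. We need the following two formulas of Frobenius \cite{Frobenius}.

\begin{enumerate}[\:\:$(1)$]
\item The number of pairs $(x,y) \in Q^2$ with $[x,y] = g$ is
\begin{equation}
\label{Eqn:Commutator}
N(g) = |Q| \sum_{\chi \in \Irr(Q)} \frac{\chi(g)}{\chi(1)}.
\end{equation}
\item The number of pairs $(x,y) \in s^Q \times t^Q$ with $xy = g$ is
\begin{equation}
\label{Eqn:Classes}
N(s,t;g) = \frac{|s^Q| \, |t^Q|}{|Q|} \sum_{\chi \in \Irr(Q)} \frac{\chi(s)\chi(t)\chi(g^{-1})}{\chi(1)}.
\end{equation}
\end{enumerate}

Part \eqref{Itm:Honda} of the next lemma is Honda's theorem \cite{Honda}, and part \eqref{Itm:ClassPower} is equally well known. We include the short proof.

\begin{lem}
\label{Lem:Galois}
Let $Q$ be a finite group, and let $\lambda$ be an integer prime to $|Q|$.
\begin{enumerate}[\:\:$(1)$]
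\item\label{Itm:Honda} If $g \in C_1(Q)$, then $g^\lambda \in C_1(Q)$.
\item\label{Itm:ClassPower} For all $s,t \in Q$, we have $(st)^\lambda \in (s^\lambda)^Q \, (t^\lambda)^Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive root of unity of order $|Q|$, and let $\sigma$ be the automorphism of $\Q(\zeta)$ with $\sigma(\zeta) = \zeta^\lambda$. In any complex representation of $Q$, the eigenvalues of an element $h$ are powers of $\zeta$. Hence $\sigma(\chi(h)) = \chi(h^\lambda)$ for all $\chi \in \Irr(Q)$. Also, $h$ and $h^\lambda$ generate the same subgroup, so their conjugacy classes have the same size.

Apply $\sigma$ to \eqref{Eqn:Commutator} and \eqref{Eqn:Classes}. The left-hand sides are integers, so they are fixed. We obtain
\[
N(g) = N(g^\lambda) \quad \text{and} \quad N(s,t;st) = N(s^\lambda, t^\lambda; (st)^\lambda).
\]
In each equation, the left-hand side is positive under the stated hypothesis.
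\end{proof}

\begin{lem}
\label{Lem:Units}
Let $n$ be an even integer, and let $M \geq 1$. Then $n = \lambda + \mu$ for some integers $\lambda$ and $\mu$ that are both prime to $M$.
\end{lem}

\begin{proof}
For each prime $p$ dividing $M$, choose a residue modulo $p$ that differs from both $0$ and $n$. This is possible for odd $p$ because there are at least three residues, and for $p=2$ because $n$ is even. Use the Chinese Remainder Theorem to find $\lambda$ with these residues, and set $\mu = n - \lambda$.
\end{proof}

The two lemmas together give the key fact about finite groups.

\begin{prop}
\label{Prop:EvenPowers}
In a finite group, every even power of a commutator is a product of two commutators.
\end{prop}

\begin{proof}
Let $c \in C_1(Q)$, and let $n$ be even. By Lemma~\ref{Lem:Units}, we may write $n = \lambda + \mu$ with $\lambda$ and $\mu$ prime to $|Q|$. Then $c^n = c^\lambda c^\mu$, and both factors are commutators by Lemma~\ref{Lem:Galois}.
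\end{proof}

Our last preliminary concerns closed subgroups of a free profinite group. It adapts the finiteness argument of Takahasi \cite{Takahasi}. Related arguments with free factors and profinite completions appear in \cite{GJ, HMP}.

\begin{prop}
\label{Prop:Retraction}
Let $F$ be a finitely generated free group, let $K$ be a closed subgroup of $\widehat F$, and let $c \in F \cap K$. Then there exist a finitely generated subgroup $H \subset F$ containing $c$ and a continuous surjective homomorphism $r \from K \to \widehat H$ with $r(c) = c$.
\end{prop}

\begin{proof}
Write $K$ as the intersection of a descending sequence $U_1 \supset U_2 \supset \cdots$ of open subgroups of $\widehat F$. Each $F_i = F \cap U_i$ has finite index in $F$, contains $c$, and has profinite completion $U_i$.

Fix a basis of $F$. The reduced word representing $c$ traces a closed path at the base vertex of the Schreier graph of $F_i$. Let $\Theta_i$ be the connected subgraph consisting of the base vertex and the edges of this path, with their endpoints. Let $H_i \subset F_i$ be its fundamental group. Then $c \in H_i$, and $H_i$ is a free factor of $F_i$.

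The number of edges of $\Theta_i$ is at most the length of $c$. So there are only finitely many possibilities for the based labeled graph $\Theta_i$. After passing to a subsequence, we may assume that all the groups $H_i$ are equal to a single subgroup $H$. Then $H \subset \bigcap_i U_i = K$.

Since $H$ is a free factor of $F_1$, there is a retraction $F_1 \to H$. It extends to a continuous homomorphism $U_1 \to \widehat H$. Let $r$ be the restriction of this homomorphism to $K$. Then $r$ is the identity on $H$, so $r(c) = c$. The image $r(K)$ is compact and contains the dense subgroup $H$, so $r$ is surjective.
\end{proof}

\section{Proof of the Main Results}
\label{main}

If $\pi \from G \to Q$ is a surjective homomorphism and $w$ is a word, then $\pi(w(G)) = w(Q)$. Thus $c$ lies in the profinite closure of $w(G)$ exactly when the equation $w=c$ is locally solvable. We use this observation throughout.

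\begin{named}{Theorem~\ref{Theorem:General}}
Let $G$ be a group with a non-trivial homogeneous quasimorphism. Then, for every $k \geq 2$, the set $C_k(G)$ is not separable. In fact, $C_k(G)$ does not contain the profinite closure of $C_2(G)$.
\end{named}

\begin{proof}
Let $\phi$ be a homogeneous quasimorphism with $D(\phi) > 0$. By Theorem~\ref{Thm:Bavard}, there is a commutator $c \in G$ with $\phi(c) \neq 0$. Choose an even integer $n$ with
\[
n \, |\phi(c)| > (2k-1)D(\phi).
\]
By Lemma~\ref{Lem:QuasiBound}, we have $c^n \notin C_k(G)$. By Proposition~\ref{Prop:EvenPowers}, the image of $c^n$ in every finite quotient is a product of two commutators. So $c^n$ lies in the closure of $C_2(G)$, and hence in the closure of $C_k(G)$.
\end{proof}

\begin{named}{Theorem~\ref{Theorem:Threshold}}
Let $G$ be a finitely generated non-abelian free group, or the fundamental group of a closed orientable surface of genus at least two. Then $C_k(G)$ is separable if and only if $k = 1$.
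\end{named}

\begin{proof}
We consider two cases.

\medskip
\noindent
\emph{Case 1:} $k \geq 2$.
\medskip

There is a surjection from $G$ to the free group $F_2$ on $a,b$. Let $c \in G$ be a commutator that maps to $[a,b]$. By Theorem~\ref{Thm:DuncanHowie}, we have $[a,b]^{2k} \notin C_k(F_2)$, so $c^{2k} \notin C_k(G)$. By Proposition~\ref{Prop:EvenPowers}, the element $c^{2k}$ lies in the closure of $C_2(G)$, and hence in the closure of $C_k(G)$.

\medskip
\noindent
\emph{Case 2:} $k = 1$.
\medskip

If $G$ is free, this is Theorem~\ref{Thm:Khelif}. Suppose that $G = \langle \mathbf y \mid u(\mathbf y) \rangle$ is a surface group, and that $c = c(\mathbf y)$ is a commutator in every finite quotient of $G$. Let $\theta \from G \to F_2$ be any homomorphism. For every finite quotient $Q$ of $F_2$, the image of $G$ in $Q$ is a finite quotient of $G$. So $\theta(c)$ maps to a commutator in $Q$. By Theorem~\ref{Thm:Khelif}, $\theta(c)$ is a commutator in $F_2$.

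Homomorphisms $\theta$ correspond to solutions of $u = 1$ in $F_2$. Therefore, Theorem~\ref{Thm:Sela} applies to the word $W = [x_1,x_2] \, c(\mathbf y)^{-1}$, and shows that $c$ is a commutator in $G * F_2$. Applying the retraction $G * F_2 \to G$, we conclude that $c \in C_1(G)$.
\end{proof}

We turn to equations in two and three unknowns.

\begin{named}{Theorem~\ref{Theorem:Unknowns}}
Let $F$ be a finitely generated free group.
\begin{enumerate}[\:\:$(1)$]
\item If $a, b$ are distinct members of a basis of $F$, then the equation $[x,y]z^7 = [a,b]^2$ is locally solvable but has no solution in $F$.
\item If $w \in F_2$ is profinitely rigid, then $w(F)$ is separable. In particular, the set of products of two squares in $F$ is separable.
\end{enumerate}
\end{named}

\begin{proof}
We begin with part \eqref{Itm:Three}. By Lemma~\ref{Lem:NoSolution}, there is no solution in $F$. Let $Q$ be a finite quotient of $F$, and let $c \in Q$ be the image of $[a,b]$. Choose an integer $\lambda$ with $\lambda \equiv 2 \pmod 7$, and with $\lambda \equiv 1 \pmod p$ for every prime $p \neq 7$ dividing $|Q|$. Then $\lambda$ is prime to $|Q|$. By Lemma~\ref{Lem:Galois}, we have $c^\lambda = [x,y]$ for some $x,y \in Q$. Setting $z = c^{(2-\lambda)/7}$, we get $[x,y]z^7 = c^2$.

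For part \eqref{Itm:Two}, let $c \in F$ be such that $w = c$ is locally solvable. By compactness, $c = w(\xi,\eta)$ for some $\xi, \eta \in \widehat F$. Let $K$ be the closed subgroup generated by $\xi$ and $\eta$. Proposition~\ref{Prop:Retraction} provides a finitely generated subgroup $H \subset F$ containing $c$, and a surjection $r \from K \to \widehat H$ with $r(c) = c$. Thus $r(\xi)$ and $r(\eta)$ generate $\widehat H$ topologically, and
\[
c = w(r(\xi), r(\eta)).
\]
In particular, the free group $H$ has rank at most two. If $H$ is trivial, then $c = 1 \in w(F)$. Two cases remain.

\medskip
\noindent
\emph{Case 1:} $H = \langle h \rangle$ is infinite cyclic.
\medskip

Write $c = h^n$ with $n \in \Z$, and let $e_1, e_2$ be the exponent sums of the two variables in $w$. Since $\widehat H \cong \widehat \Z$ is abelian, we have $n \in e_1 \widehat \Z + e_2 \widehat \Z = d \widehat \Z$, where $d = \gcd(e_1,e_2)$. Now $d \widehat \Z \cap \Z = d\Z$, including when $d = 0$. So $n = e_1 i + e_2 j$ for some $i,j \in \Z$, and $c = w(h^i,h^j)$.

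\medskip
\noindent
\emph{Case 2:} $H$ has rank two.
\medskip

Identify $H$ with $F_2$. The continuous endomorphism of $\widehat{F_2}$ that sends the two basis elements to $r(\xi)$ and $r(\eta)$ is surjective. Finitely generated profinite groups are Hopfian \cite[Proposition 2.5.2]{RZ}, so this endomorphism is an automorphism. It sends $w$ to $c$. Since $w$ is profinitely rigid, some automorphism of $F_2$ also sends $w$ to $c$. Hence $c \in w(H) \subset w(F)$.

\medskip

The final assertion follows because $x^2y^2$ is profinitely rigid, by Wilton's theorem on surface words \cite{Wilton}.
\end{proof}

It remains to treat the two groups with torsion.

\begin{named}{Theorem~\ref{Theorem:Torsion}}
\leavevmode
\begin{enumerate}[\:\:$(1)$]
\item In the cocompact Fuchsian group $\Gamma = \langle a, b \mid [a,b]^5 \rangle$, the set $C_1(\Gamma)$ is not separable.
\item In $\Lambda = \PSL(2,\Z) = \langle s, t \mid s^2, t^3 \rangle$, the product of four conjugacy classes $s^\Lambda \, t^\Lambda \, s^\Lambda \, t^\Lambda$ is not separable.
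\end{enumerate}
\end{named}

\begin{proof}
For part \eqref{Itm:Fuchsian}, let $Q$ be a finite quotient of $\Gamma$, and let $c \in Q$ be the image of $[a,b]$. Choose $\lambda \equiv 2 \pmod 5$ prime to $|Q|$. Since $c^5 = 1$, we have $c^2 = c^\lambda$, which is a commutator by Lemma~\ref{Lem:Galois}. So $[a,b]^2$ lies in the closure of $C_1(\Gamma)$. By Lemma~\ref{Lem:Fuchsian}, it does not lie in $C_1(\Gamma)$.

For part \eqref{Itm:Modular}, let $Q$ be a finite quotient of $\Lambda$, and use the letters $s,t$ for their images in $Q$. By Lemma~\ref{Lem:Units}, we may write $14 = \lambda + \mu$ with $\lambda$ and $\mu$ prime to $6|Q|$. Both summands are odd. Both are nonzero modulo $3$ and their sum is $2$ modulo $3$, so $\lambda \equiv \mu \equiv 1 \pmod 3$. Hence $s^\lambda = s^\mu = s$ and $t^\lambda = t^\mu = t$. By Lemma~\ref{Lem:Galois},
\[
(st)^{14} = (st)^\lambda (st)^\mu \in s^Q \, t^Q \, s^Q \, t^Q.
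\]
The set on the right is the image of $s^\Lambda t^\Lambda s^\Lambda t^\Lambda$. Therefore, $(st)^{14}$ lies in the closure of this product. By Lemma~\ref{Lem:Modular}, it does not lie in the product itself.
\end{proof}

\end{document}
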